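\documentclass[a4paper,12pt]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.25cm,right=2.25cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{claim}[lem]{\indent Claim}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}

\title{On the minimum number of edge-disjoint $K_r$\\ in graphs of given size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Erd\H os and Gy\H ori studied the least number $\phi_r(n,k)$ of edge-disjoint copies of $K_r$ forced by $t_{r-1}(n)+k$ edges on $n$ vertices, where $t_{r-1}(n)$ is the Tur\'an number. Its asymptotic value is known when the edge density tends to the Tur\'an density or to one. For every $r\ge3$, we determine it on an interval of densities at each end of the range. The first interval is $k\le\kappa_0n^2/(r-1)^2$, where $\kappa_0>0$ is an absolute constant. Here every extremal graph is close to the join of a clique and a complete $(r-1)$-partite graph, and the optimal part sizes pass through a number of regimes that is unbounded in $r$. On the second interval a different construction is extremal. It follows that $\phi_r(n,k)=\Theta(\min\{k,n^2/r^2\})$ for large $n$ and all $k$, with constants independent of $r$.
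\end{abstract}

\section{Introduction}

For a finite simple graph $G$, we write $\nu_r(G)$ for the largest size of a family of pairwise edge-disjoint copies of $K_r$ in $G$. The Tur\'an graph $T_{r-1}(n)$ has $t_{r-1}(n)$ edges and no such copy. For $0\le k\le\binom n2-t_{r-1}(n)$, put
\[
\phi_r(n,k)=\min\{\nu_r(G):|V(G)|=n,\ e(G)=t_{r-1}(n)+k\}.
\]
Adding $k$ edges to $T_{r-1}(n)$ shows that $\phi_r(n,k)\le k$.

The study of $\phi_3$ goes back to Erd\H os~\cite{Erdos1971}. Gy\H ori~\cite{Gyori1988,Gyori1991,Gyori1992} showed that $\phi_r(n,k)=k$ for $k$ up to a certain linear function of $n$, and that $\phi_r(n,k)=k-O_r(k^2/n^2)$ when $k=o(n^2)$. For general $k$, Kr\'al', Lidick\'y, Martins and Pehova~\cite{KLMP} obtained $\phi_3(n,k)\ge2k/3-o(n^2)$. Blumenthal et al.~\cite{Blumenthal} sharpened the error term and asked for the asymptotic value of $\phi_3$ at each edge density. Balogh and Wigal~\cite{BW} proved Gy\H ori's conjecture that $\phi_r(n,k)\ge(2/r-o(1))k$, a bound that is tight for complete graphs.

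Forbidding a larger clique changes the problem. Gy\H ori and Keszegh~\cite{GK} found $k$ edge-disjoint triangles in every $K_4$-free graph with $t_2(n)+k$ edges, and Liu and Zeng~\cite{LZ} proved the analogue for $K_r$ in large $K_{r+1}$-free graphs. He and Ma~\cite{HM} determined the best linear bound for each forbidden clique. Without such a hypothesis, there can be fewer than $k$ edge-disjoint copies. Bai, He, Ma and Yan recently found the leading term of the loss.

\begin{thm}[Bai, He, Ma and Yan~\cite{BHMY}]\label{thm:bhmy}
For each $r\ge3$ there is an explicit $A_r>0$ such that $\phi_r(n,k)=k-(A_r+o(1))k^2/n^2$ whenever $k/n\to\infty$ and $k/n^2\to0$.
\end{thm}

They left open the asymptotic value of $\phi_r$ at densities strictly between the Tur\'an density and one. In this paper, we determine this value on two intervals for every $r$. Put $p=r-1$, and for $2\le s\le r$ define $\sigma_s\ge0$ by
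\[
\sigma_s^2=\sum_{i=1}^{s-1}\left(\frac1{i(i+1)}+\frac1{s(s-1)}\right)^2-\frac1p.
\]
For $0\le\kappa\le1/20$, let
\begin{equation}\label{eq:Gamma}
\Gamma_r(\kappa)=\min_{s,c}\left\{c-\frac{c^2}p+\frac{c^2}{s(s-1)}-\sigma_sc\sqrt{2c-\frac{c^2}p-2\kappa}\right\},
\end{equation}
where $s\in\{2,\ldots,r\}$ and $c$ ranges over the numbers in $[0,1/10]$ for which the root is real.

\begin{thm}\label{thm:low}
There is an absolute constant $\kappa_0>0$ with the following property. Fix $r\ge3$ and put $q=n/(r-1)$. If $0\le k\le\kappa_0q^2$, then
\[
\phi_r(n,k)=\Gamma_r(k/q^2)\,q^2+o(n^2).
\]
Moreover, if $k/n^2$ is bounded away from zero, then every $n$-vertex graph $G$ with $t_{r-1}(n)+k$ edges and $\nu_r(G)\le\phi_r(n,k)+o(n^2)$ differs in $o(n^2)$ edges from the join of a clique and a complete $(r-1)$-partite graph.
\end{thm}

For the other end of the range, define
\[
\Lambda_r(\beta)=\max\left\{2ab:\ a,b\ge0,\ a+b\le1,\ \frac{a^2}{r-2}+2b(1-a)-b^2\le\beta\right\}.
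\]
As $\beta\to0$, we have $\Lambda_r(\beta)\sim2\sqrt{r-2}\,(\beta/3)^{3/2}$.

\begin{thm}\label{thm:high}
For every $r\ge3$ there is $\beta_0>0$ such that, if $t_{r-1}(n)+k=(1-\beta)n^2/2$ with $\beta\le\beta_0$, then
\[
\phi_r(n,k)=\frac{1-\beta-\Lambda_r(\beta)}{r(r-1)}\,n^2+o(n^2).
\]
\end{thm}

Since $\kappa_0$ does not depend on $r$, Theorem~\ref{thm:low} also gives the order of $\phi_r$ at every density.

\begin{cor}\label{cor:order}
There is an absolute constant $c_0>0$ such that, for every $r\ge3$, all sufficiently large $n$ and all $k$,
\[
c_0\min\{k,n^2/r^2\}\le\phi_r(n,k)\le\tfrac32\min\{k,n^2/r^2\}.
\]
\end{cor}

\noindent\textbf{Remark 1.}
A $K_{r+1}$-free graph has $k\le t_r(n)-t_{r-1}(n)\sim n^2/(2r(r-1))$. Thus Theorem~\ref{thm:low} solves the unrestricted problem asymptotically on a fixed proportion of the range considered by Liu and Zeng. In that range, Corollary~\ref{cor:order} improves the bound $2k/r$ by a factor of order $r$.

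\medskip
\noindent\textbf{Remark 2.}
The construction of~\cite{BHMY} corresponds to $s=r$ in \eqref{eq:Gamma}. We show in Proposition~\ref{pro:phases} that the optimal $s$ has order $\min\{r,1/\kappa\}$. Hence $s=r$ is optimal only while $k=O(n^2/r^3)$. Beyond that point, the minimum is attained by graphs in which $s-1$ parts have distinct sizes and the other $r-s$ parts have a common, larger size.

\section{Notation and tools}

We write $[a]=\{1,\ldots,a\}$, and $\|\cdot\|$ denotes the Euclidean norm. A \emph{fractional $K_r$-packing} assigns nonnegative weights to the copies of $K_r$ so that the \emph{load} of each edge, that is, the total weight of the copies containing it, is at most one. It is a \emph{fractional decomposition} if every load equals one. The largest total weight of a fractional packing is $\nu_r^*(G)$. By duality, this is also the least total weight of a \emph{fractional cover}, a function $z:E(G)\to[0,1]$ whose sum on each copy of $K_r$ is at least one.

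We need the following two results.

\begin{thm}[Haxell--R\"odl~\cite{HR}]\label{thm:hr}
For fixed $r\ge3$, we have $0\le\nu_r^*(G)-\nu_r(G)=o(n^2)$ uniformly over $n$-vertex graphs $G$.
\end{thm}

\begin{thm}[Yuster~\cite{Yuster}]\label{thm:yuster}
For every $r\ge3$ there is $\xi_r>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(1-\xi_r)n$ has a fractional $K_r$-decomposition.
\end{thm}

It is convenient to represent the vertices of $G$ by $n$ subintervals of equal length that partition an interval $\Omega$. Functions on pairs of vertices then become symmetric step functions on $\Omega^2$. All subsets of $\Omega$ that we use are finite unions of half-open intervals, and $|X|$ denotes measure. We write
\[
f(x,Y)=\int_Yf(x,y)\,dy,\qquad f(X,Y)=\int_Xf(x,Y)\,dx.
\]
Let $h(x,y)=0$ if $x$ and $y$ lie in the intervals of adjacent vertices, and let $h(x,y)=1$ otherwise. In particular, $h(x,x)=1$. Put $\bar h=1-h$. A function on $E(G)$ is extended by zero to the pairs with $h=1$.

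For Theorem~\ref{thm:low} we take $|\Omega|=p$ and $q=n/p$, and define $\kappa$ and $\nu$ by
\begin{equation}\label{eq:normal}
e(G)=\left(1-\frac1p\right)\frac{n^2}2+\kappa q^2,\qquad \nu_r^*(G)=\nu q^2.
\end{equation}
Let $z$ be a minimum fractional cover and put $f=h+z$. Then $0\le f\le1$,
\begin{equation}\label{eq:totals}
h(\Omega,\Omega)=p-2\kappa,\qquad z(\Omega,\Omega)=2\nu,
\end{equation}
and
\begin{equation}\label{eq:cover}
\sum_{1\le i<j\le r}f(x_i,x_j)\ge1\qquad\text{for all }x_1,\ldots,x_r\in\Omega.
\end{equation}
Except in Lemma~\ref{lem:high}, the constants implicit in $O(\cdot)$ are absolute. In particular, they do not depend on $r$.

\section{Stability and optimization lemmas}

Deleting the edges of a maximum packing removes $\binom r2\nu_r(G)$ edges, so the usual stability theorems lose factors depending on $r$. We avoid this loss by a weighted form of the degree majorization argument of Erd\H os, as used by F\"uredi~\cite{Furedi}. We build a clique one vertex at a time, balancing the degree of the next vertex against its weight in the cover.

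\begin{lem}\label{lem:stability}
Suppose that $\nu\le\kappa$ and that $\kappa>0$ is smaller than a suitable absolute constant. Then there are disjoint sets $U_1,\ldots,U_p\subseteq\Omega$ such that
\[
\Bigl|\Omega\setminus\bigcup_iU_i\Bigr|+\sum_i(|U_i|-1)^2+\sum_i\bar h(U_i,U_i)+\sum_{i\ne j}f(U_i,U_j)=O(\kappa).
\]
\end{lem}

\begin{proof}
Since $p^2/n\le h(\Omega,\Omega)\le p$, each vertex interval has length at most one. Choose a union $W_0$ of vertex intervals minimizing $h(W_0,W_0)-4|W_0|$. Removing one interval shows that $h(x,W_0)\le3$ for $x\in W_0$. Comparison with $\Omega$ gives
\[
D:=h(\Omega,\Omega)-h(W_0,W_0)\ge4(p-|W_0|).
\]

Suppose that we have chosen pairwise adjacent points $v_1,\ldots,v_i$ and a set $W_i\subseteq W_0$ of common neighbours of these points. For $x\in W_i$, put
\[
u(x)=\sum_{j\le i}z(v_j,x),\qquad \psi(x)=u(x)+16z(x,W_i),\qquad d(x)=h(x,W_i),
\]
and define
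\[
\Phi_i=\sum_{j<j'\le i}z(v_j,v_{j'})+16\int_{W_i}u+256\,z(W_i,W_i).
\]
Then $\Phi_0\le512\kappa\le1/2$, and we shall keep $\Phi_i<1$. Stop if $i=p$ or $|W_i|<1/4$. Otherwise, put $K=72/(1-\Phi_i)$ and choose $v=v_{i+1}\in W_i$ minimizing $d+K\psi$. Choose $U=U_{i+1}\subseteq W_i$ of measure $\max\{d(v),1/4\}$ containing all $x\in W_i$ with $h(v,x)=1$. Set
\[
W_{i+1}=W_i\setminus U,\qquad d_{i+1}=d(v),\qquad g_{i+1}=\int_U\bigl(d(x)-d(v)\bigr)\,dx.
\]

\begin{claim}\label{clm:barrier}
We have $1-\Phi_{i+1}\ge(1-\Phi_i)e^{-g_{i+1}/9}$.
\end{claim}

\begin{proof}
Write $g=g_{i+1}$, and let $\bar\psi$ be the mean of $\psi$ on $U$. Since $0\le d\le3$ and $|U|\le3$, we have $|g|\le9$. The choice of $v$ and the definition of $\Phi_i$ give
\[
g\ge K|U|\bigl(\psi(v)-\bar\psi\bigr),\qquad
\Phi_{i+1}-\Phi_i\le\psi(v)-16|U|\bar\psi.
\]
If $g\ge0$, then
\[
\Phi_{i+1}-\Phi_i\le\psi(v)-\bar\psi\le\frac{4g}K=(1-\Phi_i)\frac g{18}.
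\]
If $g<0$, then
\[
\Phi_{i+1}-\Phi_i\le16|U|\bigl(\psi(v)-\bar\psi\bigr)\le\frac{16g}K=(1-\Phi_i)\frac{2g}9.
\]
The claim follows from $1-t/2\ge e^{-t}$ and $1+2t\ge e^t$ for $0\le t\le1$.
\end{proof}

Suppose that the process stops after $m$ steps. By Claim~\ref{clm:barrier},
\[
\sum_{i=1}^mg_i\ge9\log\frac{1-\Phi_0}{1-\Phi_m}\ge9\Phi_m-18\Phi_0.
\]
Put $X=\sum_ih(U_i,W_i)$. Summing the decreases of $h(W_i,W_i)$ gives
\[
p-2\kappa-D=\sum_i|U_i|d_i+\sum_ig_i+X+h(W_m,W_m).
\]
Write $|U_i|d_i=2|U_i|-1+e_i$. Then $e_i=(|U_i|-1)^2$ if $d_i\ge1/4$, and $e_i\ge1/2$ otherwise. As $\sum_i|U_i|\ge p-D/4-|W_m|$, we obtain
\begin{equation}\label{eq:stab}
(p-m)+\frac D2+\sum_ie_i+X+9\Phi_m-2|W_m|\le18\Phi_0=O(\kappa).
\end{equation}
If $m<p$, then $|W_m|<1/4$ and the left side exceeds $1/2$, a contradiction. Hence $m=p$.

Let $\omega=\sum_{i<j}z(v_i,v_j)$, so that $\omega\le\Phi_p<1$. By \eqref{eq:cover}, we have $u\ge1-\omega$ on $W_p$. Thus
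\[
1>\Phi_p\ge\omega+16|W_p|(1-\omega),
\]
which implies $16|W_p|<1$ and then $\Phi_p\ge16|W_p|$. Now \eqref{eq:stab} shows that $D$, $X$, $|W_p|$ and $\sum_ie_i$ are all $O(\kappa)$. In particular, $e_i=(|U_i|-1)^2$ for every $i$. This bounds the first two terms in the lemma. The last term is at most $2X+2\nu$. Finally,
\[
\sum_ih(U_i,U_i)=p-2\kappa-D-2X-h(W_p,W_p)\ge p-O(\kappa)
\]
and $\sum_i|U_i|^2\le p+\sum_ie_i$, which bounds the third term.
\end{proof}

We next describe the covers behind \eqref{eq:Gamma}. For $2\le s\le r$, $j\in[r]$ and $i\in[p]$, put
\[
w_s=\frac2{s(s-1)},\qquad
\varphi_j(w)=\max\left\{0,\frac1j-\frac{(j-1)w}2\right\},\qquad
\gamma^s_i=\varphi_i(w_s)-\varphi_{i+1}(w_s).
\]
Thus $\gamma_i^s=\frac1{i(i+1)}+\frac1{s(s-1)}$ for $i<s$, and $\gamma^s_i=0$ for $i\ge s$. The vector $\gamma^s\in\mathbb R^p$ is nonincreasing, its entries sum to one, and
\begin{equation}\label{eq:gamma}
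\sum_{i\ge j}\gamma_i^s=\varphi_j(w_s),\qquad
\gamma^s_1-\gamma^s_2\ge\frac13,\qquad
\|\gamma^s-\one/p\|=\sigma_s.
\end{equation}
For $\bx\in\mathbb R^p$, write $c=\sum_ix_i$ and
\[
\kappa(\bx)=c-\frac12\|\bx\|^2,\qquad
Q_s(\bx)=c\langle\gamma^s,\bx\rangle-\frac12\|\bx\|^2-\frac12w_sc^2.
\]
If $a_i=1-x_i$, then
\begin{equation}\label{eq:sizes}
\kappa(\bx)=\frac12\Bigl(p-\sum_ia_i^2\Bigr),\qquad
\kappa(\bx)-Q_s(\bx)=c\sum_ia_i\gamma_i^s+\frac12w_sc^2.
\end{equation}
Put $\Delta(\kappa)=\kappa-\Gamma_r(\kappa)$ for $0\le\kappa\le1/20$, and $\Delta(\kappa)=0$ for $\kappa<0$. When $c$ and $\kappa(\bx)=\kappa$ are given, the component of $\bx$ orthogonal to $\one$ has squared norm $2c-c^2/p-2\kappa$. Optimizing its direction shows that, for $0\le\kappa\le1/20$,
\begin{equation}\label{eq:Delta}
\Delta(\kappa)=\max\{Q_s(\bx):2\le s\le r,\ 0\le c\le1/10,\ \kappa(\bx)=\kappa\}.
\end{equation}

\begin{lem}\label{lem:Delta}
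The following statements hold.
\begin{enumerate}
\item[(a)] If $0\le c\le1/10$ and $Q_s(\bx)>0$, then $\|\bx\|\le2c$ and $0<4c/5\le\kappa(\bx)\le c$.
\item[(b)] For $0\le\kappa\le1/20$, we have $\kappa^2/9\le\Delta(\kappa)\le\kappa^2$.
\item[(c)] For $0\le\kappa_1\le\kappa_2\le1/20$, we have
$\frac19\kappa_2(\kappa_2-\kappa_1)\le\Delta(\kappa_2)-\Delta(\kappa_1)\le4\kappa_2(\kappa_2-\kappa_1)$.
\item[(d)] If $0\le c\le1/20$, then $Q_s(\bx)\le\Delta(\kappa(\bx))$. If also $0\le x_1-x_2\le c/10$, then $Q_s(\bx)\le\Delta(\kappa(\bx))-c^2/100$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\|\gamma^s\|\le1$, we have $Q_s(\bx)\le c\|\bx\|-\|\bx\|^2/2\le c^2/2$. This gives (a) and the upper bound in (b). For the lower bound, take $\bx=c\gamma^3$ with $\kappa(\bx)=\kappa$. Then $Q_3(\bx)=c^2/9\ge\kappa^2/9$.

For (c), we may assume $\kappa_1>0$ by (b). Let $\bx$ satisfy the hypotheses of (a). Then $Q_s(\theta\bx)=\theta^2Q_s(\bx)$, and $\kappa(\theta\bx)$ takes every value in $[0,1/20]$ as $\theta c$ ranges over $[0,1/10]$. We have $\kappa(\theta\bx)\le\theta\kappa(\bx)$ for $\theta\ge1$. As $\|\bx\|^2/2\le c/5$, the function $\kappa(\theta\bx)/\sqrt\theta$ increases on $(0,1]$, so $\kappa(\theta\bx)\le\sqrt\theta\,\kappa(\bx)$ there. Scaling the maximizers for $\kappa_1$ and $\kappa_2$ therefore gives
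\[
(\kappa_1/\kappa_2)^4\Delta(\kappa_2)\le\Delta(\kappa_1)\le(\kappa_1/\kappa_2)^2\Delta(\kappa_2).
\]
Together with (b), this proves (c). In particular, $\Delta$ is nondecreasing.

The first part of (d) follows from (a), (b) and \eqref{eq:Delta}. For the second, obtain $\bx'$ from $\bx$ by adding $c/10$ to $x_1$ and subtracting $c/10$ from $x_2$. Then $\kappa(\bx')\le\kappa(\bx)$, and by \eqref{eq:gamma},
\[
Q_s(\bx')-Q_s(\bx)\ge\frac{c^2}{30}-\frac c{10}(x_1-x_2)-\frac{c^2}{100}\ge\frac{c^2}{100}.
\]
Now apply the first part to $\bx'$.
\end{proof}

\section{The two lower bounds}

For a partition $\Omega=V_1\cup\cdots\cup V_p\cup C$, define
\[
I=\sum_i\bar h(V_i,V_i),\qquad M=h(\Omega,\Omega)-\sum_ih(V_i,V_i).
\]
Thus $I$ measures the edges inside the sets $V_i$, and $M$ measures the nonedges elsewhere.

In the next proof, we average the cover over large, nearly independent sets, and assign a vertex to a part when its weights are concentrated on that part. These steps, and the use of excess weight to bound nonedges, follow~\cite[Section~3]{BHMY}. To obtain an exact bound, we make every error proportional to $I$ or $M$ and absorb it by Lemma~\ref{lem:Delta}.

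\begin{lem}\label{lem:low}
There are absolute constants $\kappa_0,\rho>0$ such that the following holds. If $G$ satisfies \eqref{eq:normal} with $0<\kappa\le\kappa_0$ and $\nu\le\kappa$, then some partition as above satisfies
\[
\nu\ge\Gamma_r(\kappa)+\rho\kappa(I+M).
\]
\end{lem}

\begin{proof}
Take the sets $U_i$ from Lemma~\ref{lem:stability}, and put
\[
A_i=\{x\in U_i:\bar h(x,U_i)\le1/100\},\quad b_i=|A_i|,\quad A=\bigcup_iA_i,\quad S=\Omega\setminus A.
\]
Then $|S|=O(\kappa)$, $b_i=1+O(\sqrt\kappa)$, and
\[
L:=\sum_{i<j}\frac{f(A_i,A_j)}{b_ib_j}=O(\kappa).
\]
For $x\in\Omega$, define
\[
\alpha_i(x)=\frac{f(x,A_i)}{b_i},\qquad
\ell_i(x)=\sum_{j\ne i}\alpha_j(x),\qquad
\varepsilon(x)=\sum_j\alpha_j(x)+L-1.
\]
Fix $x_1,\ldots,x_j\in\Omega$ and $J\subseteq[p]$ with $|J|=r-j$. Adding a uniformly random point from each $A_i$ with $i\in J$ and using \eqref{eq:cover}, we obtain
\begin{equation}\label{eq:average}
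\sum_{a<a'}f(x_a,x_{a'})+\sum_{a=1}^j\sum_{i\in J}\alpha_i(x_a)+L\ge1.
\end{equation}
In particular, $\varepsilon\ge0$, and for all $x,y$ and $i$,
\begin{equation}\label{eq:pair}
f(x,y)\ge1-\ell_i(x)-\ell_i(y)-L.
\end{equation}

\begin{claim}\label{clm:A}
We have $f(A,A)\ge\sum_ib_i^2+L$, and $b_i=1+O(\kappa)$ for every $i$.
\end{claim}

\begin{proof}
Let $b_-$ and $b_+$ be the smallest and largest $b_i$. Pairs in distinct sets $A_i$ contribute at least $2b_-^2L$ to $f(A,A)$. Inside $A_i$, we have $f=1$ on nonedges, and we use \eqref{eq:pair} on edges. Hence
\[
\sum_i\bigl(b_i^2-f(A_i,A_i)\bigr)
\le\frac2{100}\sum_i\int_{A_i}\ell_i+L\sum_i\bar h(A_i,A_i)
\le\Bigl(\frac{b_+}{25}+O(\kappa)\Bigr)L.
\]
This proves the first assertion. By \eqref{eq:totals} and $\nu\le\kappa$,
\[
p\ge f(\Omega,\Omega)\ge\sum_ib_i^2+L+2|S|b_-(1-L)\ge\sum_ib_i^2+2|S|b_-.
\]
As $\sum_ib_i=p-|S|$, this says that $\sum_i(b_i-1)^2\le2|S|(1-b_-)$. Consequently, $\bigl(\sum_i(b_i-1)^2\bigr)^{1/2}\le2|S|$.
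\end{proof}

\begin{claim}\label{clm:nonedges}
Put $h_i(x)=h(x,A_i)/b_i$. Then $\sum_ih_i(x)\min\{1,\ell_i(x)\}\le4\varepsilon(x)$ for every $x$.
\end{claim}

\begin{proof}
Choose $y_i\in A_i$ independently and uniformly. Let $Z+1$ be the sum of $f$ over the pairs of $x,y_1,\ldots,y_p$. Then $Z\ge0$ and $\mathbb EZ=\varepsilon(x)$. Moreover,
\[
Z\ge\frac12\sum_ih(x,y_i)\Bigl(1-\prod_{j\ne i}\bigl(1-f(x,y_j)\bigr)\Bigr).
\]
Indeed, if $h(x,y_i)=1$ for exactly one $i$, then $Z\ge\sum_{j\ne i}f(x,y_j)$. If this happens for $N\ge2$ indices, then $Z\ge N-1\ge N/2$. Taking expectations gives $\varepsilon(x)\ge\frac12\sum_ih_i(x)(1-e^{-\ell_i(x)})$, which implies the claim.
\end{proof}

Let $0<\delta\le1/4$ be an absolute constant, to be chosen later. The implicit constants below do not depend on $\delta$. Put
\[
P_i=\{x\in S:\ell_i(x)<\delta\},\quad P=\bigcup_iP_i,\quad V_i=A_i\cup P_i,\quad C=S\setminus P.
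\]
The sets $P_i$ are disjoint, since $\ell_i+\ell_j\ge1-L$ for $i\ne j$. Write $a_i=|V_i|$ and $c=|C|$, and label the parts so that $a_1\le\cdots\le a_p$. Let $\bx=(1-a_1,\ldots,1-a_p)$. Its entries sum to $c$, and \eqref{eq:totals} and \eqref{eq:sizes} give
\begin{equation}\label{eq:kappaprime}
\kappa':=\kappa(\bx)=\kappa-\frac I2+\frac M2.
\end{equation}
Note that $\kappa'\le c=O(\kappa)$ and $I=O(\kappa)$.

Put $E=\int_S\varepsilon$ and $R=\sum_i\int_{P_i}\ell_i$. Let $M_1$ be the integral of $h$ over $P\times C$, $C\times P$ and the sets $P_i\times P_j$ with $i\ne j$. For $x\in P_i$, Claim~\ref{clm:nonedges} gives $\ell_i(x)\le4\varepsilon(x)+\delta(1-h_i(x))$. For every $x\in S$, it gives $\delta\sum_{j:\,x\notin P_j}h_j(x)\le4\varepsilon(x)$. Therefore,
\begin{equation}\label{eq:RM}
R\le4E+\delta I,\qquad \delta M\le3L+9E+\delta M_1+\delta h(C,C).
\end{equation}

Define a symmetric function $f_0$ as follows. It equals one on each $V_i\times V_i$, zero on $V_i\times V_j$ for $i\ne j$, and $f$ on $C\times C$. For $x\in V_i$ and $y\in C$, let $f_0(x,y)=\alpha_i(y)$.

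\begin{claim}\label{clm:compare}
We have $f(\Omega,\Omega)\ge f_0(\Omega,\Omega)+L+\int_P\varepsilon+\delta M_1-O(\kappa)(L+E+R)$.
\end{claim}

\begin{proof}
The integral of $f-f_0$ is at least $L$ on $A\times A$ by Claim~\ref{clm:A}, and is zero on $A\times C$ and $C\times C$. For $x\in P_i$, the same claim gives
\[
(f-f_0)(x,A)=b_i(\varepsilon(x)-L)+\sum_{j\ne i}(b_j-b_i)\alpha_j(x)
\ge b_i(\varepsilon(x)-L)-O(\kappa)\ell_i(x).
\]
For $x\in P_i$ and $y\in S$, we have
\[
(f-f_0)(x,y)\ge
\begin{cases}
-\ell_i(x)-\ell_i(y)-L,&y\in P_i,\\
h(x,y),&y\in P\setminus P_i,\\
\delta h(x,y)-\varepsilon(y)-\ell_i(x),&y\in C.
\end{cases}
\]
The first case is \eqref{eq:pair}. In the third, write $\alpha_i(y)=1+\varepsilon(y)-L-\ell_i(y)$, and use \eqref{eq:pair} if $h(x,y)=0$ and $\ell_i(y)\ge\delta$ if $h(x,y)=1$. Integrating these bounds proves the claim, because $|S|=O(\kappa)$ and $2b_i\ge1$.
\end{proof}

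\begin{claim}\label{clm:model}
We have $\frac12\bigl(p-f_0(\Omega,\Omega)\bigr)\le\Delta(\kappa')-\frac\delta{100}h(C,C)-\frac12\int_C\varepsilon+O(\kappa)L$.
\end{claim}

\begin{proof}
If $c=0$, the left side is $\kappa'\le0$. Otherwise, let $w$ be the mean of $f$ on $C\times C$, and let $\tau_j$ be the mean of $\sum_{i\ge j}\alpha_i$ on $C$. With $a_0=0$, summation by parts gives
\[
\frac12\bigl(p-f_0(\Omega,\Omega)\bigr)=\kappa'-\frac12wc^2-c\sum_{j=1}^p(a_j-a_{j-1})\tau_j.
\]
Averaging \eqref{eq:cover} over independent points of $C$ gives $w\ge w_r$. Averaging \eqref{eq:average} with $J=\{j,\ldots,p\}$ gives $\tau_j\ge\varphi_j(w)-L$. For $j=1,2$, we have the stronger statements
\[
\tau_1=\varphi_1(w)-L+\frac1c\int_C\varepsilon,\qquad
\tau_2\ge\varphi_2(w)-L+\frac{\delta h(C,C)}{c^2}.
\]
The second holds because $f(x,y)+\ell_1(x)+\ell_1(y)+L\ge1+2\delta h(x,y)$ on $C\times C$.

The function $\frac12wc^2+c\sum_j(a_j-a_{j-1})\varphi_j(w)$ is linear in $w$ on each interval $[w_{s+1},w_s]$. Its minimum on $[w_r,1]$ is therefore attained at some $w_s$, where it equals $\kappa'-Q_s(\bx)$ by \eqref{eq:gamma} and \eqref{eq:sizes}. Hence
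\[
\frac12\bigl(p-f_0(\Omega,\Omega)\bigr)\le Q_s(\bx)-\frac{a_2-a_1}c\,\delta h(C,C)-a_1\int_C\varepsilon+ca_pL.
\]
If $a_2-a_1\ge c/10$, apply the first part of Lemma~\ref{lem:Delta}(d). Otherwise, apply the second part and $h(C,C)\le c^2$.
\end{proof}

By \eqref{eq:totals}, we have $\kappa-\nu=\frac12(p-f(\Omega,\Omega))$. Claims~\ref{clm:compare} and~\ref{clm:model}, together with \eqref{eq:RM}, now give
\[
\begin{aligned}
\kappa-\nu&\le\Delta(\kappa')-\frac\delta{100}h(C,C)-\frac14(L+E+\delta M_1)+C_1\delta\kappa I\\
&\le\Delta(\kappa')-\frac\delta{100}M+C_1\delta\kappa I
\end{aligned}
\]
for an absolute constant $C_1\ge1$. By \eqref{eq:kappaprime}, Lemma~\ref{lem:Delta}(c) and $I=O(\kappa)$,
\[
\Delta(\kappa')\le\Delta(\kappa-I/2)+O(\kappa)M
\le\Delta(\kappa)-\frac\kappa9\min\{I/2,\kappa\}+O(\kappa)M
\le\Delta(\kappa)-\frac{\kappa I}{C_2}+O(\kappa)M
\]
for an absolute constant $C_2\ge2$. Choose $\delta=1/(2C_1C_2)$, and then choose $\kappa_0$ sufficiently small. We conclude that
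\[
\kappa-\nu\le\Delta(\kappa)-\frac{\kappa I}{2C_2}-\frac{\delta M}{200},
\]
which proves the lemma.
\end{proof}

\begin{lem}\label{lem:high}
For every $r\ge3$ there is $\beta_0>0$ such that every $n$-vertex graph $G$ with $(1-\beta)n^2/2$ edges, where $\beta\le\beta_0$, satisfies
\[
\binom r2\nu_r^*(G)\ge e(G)-\Lambda_r(\beta)\frac{n^2}2-o(n^2).
\]
\end{lem}

\begin{proof}
In this proof $|\Omega|=1$, all sets are unions of vertex intervals, and implicit constants may depend on $r$. Thus $h(\Omega,\Omega)=\beta$. Put
\[
m=r-2,\qquad \delta=\frac1{100r^2},\qquad \eta=\frac\delta{10},\qquad
\eta_0=\min\left\{\frac\eta{4r^2},\frac{\xi_r}4\right\},
\]
and take $\beta_0$ sufficiently small in terms of these constants. Let $B=\{x:h(x,\Omega)>\eta_0\}$ and $R=\Omega\setminus B$. Then $|B|=O(\beta)$.

Among the fractional packings that use only cliques meeting $B$, choose one with the largest total load on the edges meeting $B$. The cliques through a vertex of $R$ have total weight at most $|B|n$, so the edges at that vertex have total load at most $r|B|n$. Keep each edge of $G[R]$ independently with probability one minus its load. By Chernoff's inequality and Theorem~\ref{thm:yuster}, the resulting graph has a fractional decomposition with probability $1-o(1)$. Add the expectation of this decomposition to the packing, using zero weights when no decomposition exists. We obtain a fractional packing of $G$ in which every edge of $G[R]$ has load $1-o(1)$.

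It remains to bound the unused capacity of the edges meeting $B$. By linear programming duality, it equals $\sum_ey(e)$ for a function $y:E(G)\to\mathbb R$ such that $y\le1$ everywhere, $y\le0$ on $G[R]$, and
\begin{equation}\label{eq:y}
\sum_{e\in E(K)}y(e)\le0\qquad\text{for every copy }K\text{ of }K_r.
\end{equation}
Here $y$ is the indicator of the edges meeting $B$ minus an optimal dual solution. We must show that $y(\Omega,\Omega)\le\Lambda_r(\beta)$. We may assume that $y(\Omega,\Omega)>0$, and then
\[
Y:=-y(R,R)\le2|B|=O(\beta).
\]

On $R\times R$, put $\tilde h=\min\{1,h+10r^2|y|\}$. Define $a\ge0$ by $a^2=m\,\tilde h(R,R)$, so that $a=O(\sqrt\beta)$. Call a pair \emph{bad} if $\tilde h=1$, and call a set of vertices of $R$ \emph{good} if no two of them form a bad pair. A good set of at most $r$ vertices is a clique on which $|y|$ sums to at most $1/20$.

We use Tur\'an's theorem in the following form. If $H$ is a symmetric reflexive relation, and any $j+1$ vertices of $X$ include two related ones, then $|X|^2\le j\,|H\cap(X\times X)|$. With $j=m-1$, this shows that
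\begin{equation}\label{eq:good}
\text{every subset of $R$ of measure greater than }\Bigl(1-\frac1{2m}\Bigr)a\text{ contains a good $m$-set.}
\end{equation}

For $x\in B$ and $t\ge0$, let $N_x$ be the neighbourhood of $x$ in $R$, let $X_x(t)=\{v\in R:y(x,v)>t\}$, and put $X_x=X_x(1/10)$. For $0<t\le1/10$, inequality \eqref{eq:y} shows that any $r-1$ vertices of $X_x(t)$ include a pair with $\tilde h\ge10t$. Hence $|X_x(t)|^2\le m\,|\{\tilde h\ge10t\}|$. In particular, $X_x$ contains no good $(r-1)$-set, and $|X_x|\le a$. Integration and Cauchy--Schwarz give $\int_0^{1/10}|X_x(t)|\,dt\le a/10$, so
\begin{equation}\label{eq:link}
y(x,R)\le\frac9{10}|X_x|+\frac a{10}\le a.
\end{equation}
If $a\le\beta^{3/4}$, then $y(\Omega,\Omega)\le2a|B|+|B|^2=O(\beta^{7/4})$, which is at most $\Lambda_r(\beta)$. So assume that $a>\beta^{3/4}$. Put
\[
B_1=\{x\in B:|X_x|\ge(1-\delta)a\},\quad B_0=B\setminus B_1,\quad b=|B_1|,\quad \theta=\frac a{1-a-b},
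\]
and let $\hat y=y-\theta h$. Note that $a\le\theta\le1/20$.

\begin{claim}\label{clm:B1}
We have $\hat y\le-\theta$ on $B_1\times B_1$, and $\hat y(x,R)\le\theta|B_0|$ for $x\in B_1$.
\end{claim}

\begin{proof}
Let $x,x'\in B_1$. The first assertion is immediate if $h(x,x')=1$, so suppose that they are adjacent. The disjoint sets $X_x\setminus X_{x'}$ and $X_{x'}$ contain no good $(r-1)$-set. Hence $|X_x\setminus X_{x'}|^2+|X_{x'}|^2\le a^2$, and so
\[
|X_x\cap X_{x'}|\ge(1-\delta-\sqrt{2\delta})a.
\]
By \eqref{eq:good}, this intersection contains a good $m$-set. Adding $x$ and $x'$ and using \eqref{eq:y}, we get $y(x,x')\le-m/5+1/20\le-\theta$.

For the second assertion, let $Z$ consist of the vertices $v\in N_x\setminus X_x$ that form bad pairs with a subset of $X_x$ of measure at least $a/(4m)$. Counting bad pairs gives $a^2\ge|X_x|^2+a|Z|/2$, whence $|X_x|+|Z|/4\le a$. By \eqref{eq:good}, every other $v\in N_x\setminus X_x$ forms a good set with some $m$ vertices of $X_x$. For such $v$, inequality \eqref{eq:y} gives $y(x,v)\le-m/10+1/20\le-\theta$. Consequently,
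\[
y(x,R)+\theta|N_x|\le(1+\theta)|X_x|+\Bigl(\frac1{10}+\theta\Bigr)|Z|\le(1+\theta)a=\theta(1-b).
\]
Subtracting $\theta|R|$ finishes the proof.
\end{proof}

\begin{claim}\label{clm:B0}
We have $\hat y(x,R)\le-2|B|$ for $x\in B_0$.
\end{claim}

\begin{proof}
If $|N_x|\le\eta$, then \eqref{eq:link} gives
\[
\hat y(x,R)\le\Bigl(1-\frac{9\delta}{10}\Bigr)a-a(|R|-\eta)\le-\frac{\delta a}2\le-2|B|.
\]
Now let $|N_x|>\eta$, and write $y=y^+-y^-$ for the positive and negative parts of $y$. Put $X=X_x(0)$. Let $W=X$ if $|X|\ge\eta/(2r)$, and $W=N_x$ otherwise. For $v\in X$, choose $u_1,\ldots,u_m\in W$ in turn, each uniformly among the common neighbours of $v$ and the earlier choices. At each step, the available set has measure at least $|W|-r\eta_0\ge|W|/2$. Taking the expectation of \eqref{eq:y} on the clique $x,v,u_1,\ldots,u_m$ yields
\[
y(x,v)\le\frac{2r}{|W|}y^-(x,W)+\frac{2r}{|W|}y^-(v,R)+\frac{4r^2}{|W|^2}Y.
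\]
Integrate over $v\in X$. Either $y^-(x,W)=0$ or $2r|X|\le|W|$, so
\[
y^+(x,R)\le y^-(x,R)+O(Y).
\]
Thus $y(x,R)\le O(\beta)$. Since $h(x,R)\ge\eta_0/2$ and $\theta\ge a>\beta^{3/4}$, the claim follows.
\end{proof}

By Claims~\ref{clm:B1} and~\ref{clm:B0}, the integral of $\hat y$ over the pairs meeting $B$ is at most
\[
-\theta b^2+2\theta b|B_0|-4|B||B_0|+2|B||B_0|\le-\theta b^2.
\]
Let $\beta'=\beta-h(R,R)$, and let $b'$ be the smaller root of $2b'(1-a)-b'^2=\beta'$. Then
\[
y(\Omega,\Omega)+Y\le\theta(\beta'-b^2)\le2\theta b'(1-a-b)=2ab'.
\]
Also, $a^2/m+\beta'\le\beta+10r^2Y$. If $b'\ge10r^2Y$, then $(a,b'-10r^2Y)$ is feasible in the definition of $\Lambda_r(\beta)$, because $2(1-a-b')\ge1$. Whether or not $b'\ge10r^2Y$, we obtain
\[
2ab'\le\Lambda_r(\beta)+20r^2aY\le\Lambda_r(\beta)+Y.
\]
Hence $y(\Omega,\Omega)\le\Lambda_r(\beta)$, as required.
\end{proof}

\section{Proofs of the main theorems}

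Changing one edge changes $\nu_r$ by at most one. We may therefore ignore rounding in the constructions below, at a cost of $O_r(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $G$ have $t_{r-1}(n)+k$ edges. In \eqref{eq:normal}, we have $\kappa\le k/q^2$ and $\kappa=k/q^2-o(1)$. The lower bound is trivial if $\kappa\le0$. Otherwise, $\nu\ge\Gamma_r(\kappa)$: this follows from Lemma~\ref{lem:low} if $\nu\le\kappa$, and from $\Gamma_r(\kappa)\le\kappa$ if not. As $\Gamma_r$ is continuous, Theorem~\ref{thm:hr} gives the lower bound on $\phi_r(n,k)$.

For the upper bound, let $(s,\bx)$ attain \eqref{eq:Delta} at $k/q^2$, where we may assume that $k>0$. By Lemma~\ref{lem:Delta}(a), the numbers $a_i=1-x_i$ are positive. Join a clique $C$ of order $cq$ to the complete $p$-partite graph with parts $V_i$ of order $a_iq$. By \eqref{eq:sizes}, this graph has $t_{r-1}(n)+k+O_r(n)$ edges. Give weight $w_s$ to the edges inside $C$, weight $\gamma_i^s$ to the edges between $C$ and $V_i$, and weight zero to all other edges. A copy of $K_r$ has $j\ge1$ vertices in $C$ and meets $r-j$ of the parts. By \eqref{eq:gamma}, its weight is at least
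\[
\binom j2w_s+j\varphi_j(w_s)\ge1.
\]
So we have a fractional cover, and by \eqref{eq:sizes} its total weight is $\Gamma_r(k/q^2)q^2+O_r(n)$.

Finally, suppose that $G$ is asymptotically extremal and that $\kappa$ is bounded away from zero. Then $\nu=\Gamma_r(\kappa)+o(1)\le\kappa$, so Lemma~\ref{lem:low} gives a partition with $I+M=o(1)$. Assign each vertex, independently, to the class of a uniformly random point of its interval. The expected number of pairs on which $G$ differs from the corresponding join is at most $(I+M)q^2/2=o(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The lower bound follows from Lemma~\ref{lem:high} and Theorem~\ref{thm:hr}. For the upper bound, let $(a,b)$ attain $\Lambda_r(\beta)$. Since $\beta$ is small, we have $a+b<1$, and the constraint involving $\beta$ holds with equality. Take the disjoint union of an independent set $B$ of order $bn$ and a clique of order $(1-a-b)n$, and join it to $T_{r-2}(an)$. For $r=3$, this is the graph used by F\"uredi and Maleki~\cite{FM} to minimize the number of edges in triangles. It has $(1-\beta)n^2/2+O_r(n)$ edges, and none of the $abn^2$ edges meeting $B$ lies in a copy of $K_r$. Dividing the number of remaining edges by $\binom r2$ gives the upper bound.
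\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The upper bound follows from $\phi_r(n,k)\le\min\{k,\binom n2/\binom r2\}$. Gy\H ori's estimate~\cite{Gyori1992} gives $\phi_r(n,k)=(1-o(1))k$ when $k=o(n^2)$. Together with Theorem~\ref{thm:low} and $\Gamma_r(\kappa)\ge\kappa-\kappa^2$, it gives $\phi_r(n,k)\ge k/2$ for all $k\le\kappa_0q^2$ and large $n$. The lower bound follows because $\phi_r(n,k)$ is nondecreasing in $k$.
\end{proof}

We finish by locating the optimal value of $s$.

\begin{pro}\label{pro:phases}
Let $\kappa>0$ be smaller than a suitable absolute constant. If $s$ attains the minimum in \eqref{eq:Gamma}, then
\[
\min\left\{r,\frac1{7\kappa}\right\}\le s\le\frac{45}\kappa.
\]
In the corresponding construction, $a_1<\cdots<a_{s-1}$, and the remaining $r-s$ parts have a common size exceeding $a_{s-1}$.
\end{pro}

\begin{proof}
Let $(s,\bx)$ attain \eqref{eq:Delta}. By Lemma~\ref{lem:Delta}(a), we have $0<c\le1/16$, so $\nabla Q_s(\bx)=u(\one-\bx)$ for a Lagrange multiplier $u$. The inner product with $\bx$ gives $2\Delta(\kappa)=u(c-\|\bx\|^2)$. Since $3\kappa/4\le c-\|\bx\|^2\le\kappa$, Lemma~\ref{lem:Delta}(b) yields
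\[
2\kappa/9\le u\le8\kappa/3.
\]
Projecting the Lagrange equation onto the complement of $\one$ gives
\[
\bx-\frac cp\one=\frac c{1-u}\Bigl(\gamma^s-\frac1p\one\Bigr),
\]
which proves the assertion about the part sizes. It also shows that the root in \eqref{eq:Gamma} equals $c\sigma_s/(1-u)$. Comparing $s$ with another index $s'$ at the same $c$, we obtain
\begin{equation}\label{eq:compare-s}
\sigma_{s'}^2-\sigma_s^2-(\sigma_{s'}-\sigma_s)^2\le(1-u)(w_{s'}-w_s).
\end{equation}

Put $D_j=w_j-w_{j+1}=4/((j-1)j(j+1))$. The first $j-1$ entries of $\gamma^{j+1}-\gamma^j$ equal $-D_j/2$, the next is $(j-1)D_j/2$, and the rest are zero. Also, $\sigma_j^2\ge1/18$ by \eqref{eq:gamma}. Hence
\[
\sigma_j^2-\sigma_{j+1}^2=\frac j{j+1}D_j,\qquad (\sigma_j-\sigma_{j+1})^2\le\frac92D_j^2.
\]
If $s\ge3$, then \eqref{eq:compare-s} with $s'=s-1$ gives $u\le1/s+\frac92D_{s-1}\le10/s$, so $s\le45/\kappa$. If $7\le s<r$, then $s'=s+1$ gives
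\[
u\ge\frac1{s+1}-\frac92D_s\ge\frac1{2(s+1)},
\]
so $s\ge1/(7\kappa)$.

It remains to exclude $s\le6$ when $s<r$. Put $\lambda_j=\|\gamma^j\|^2-w_j$. Then $\lambda_{s+1}-\lambda_s=D_s/(s+1)>1/400$. We have $\Delta(\kappa)=Q_s(\bx)\le\lambda_sc^2/2$ with $c=\kappa+O(\kappa^2)$, whereas a multiple of $\gamma^{s+1}$ shows that $\Delta(\kappa)\ge\lambda_{s+1}\kappa^2/2$. This is impossible for small $\kappa$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:low} and~\ref{thm:high} give the asymptotic value of $\phi_r(n,k)$ on an interval of densities at each end of its range. Between these intervals we have determined it only up to an absolute constant factor. Proposition~\ref{pro:phases} shows that the optimal construction changes an unbounded number of times as $r$ grows, already within the first interval. A natural next step would be to cover all $k\le t_r(n)-t_{r-1}(n)$.

We made no attempt to optimize $\kappa_0$ or $\beta_0$, and the correct order of $\beta_0$ as a function of $r$ is not settled here. The fractional bound in Lemma~\ref{lem:low} has no error term, and the construction matches it up to $O_r(n)$. We do not know whether the error $o(n^2)$ in Theorem~\ref{thm:low} can be reduced to $O_r(n)$.

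\end{document}
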